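\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}

\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\ti}{\mbox{-}\,}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lev}{\mathrm{ev}}
\newcommand{\rev}{\widetilde{\mathrm{ev}}}
\newcommand{\lcoev}{\mathrm{coev}}
\newcommand{\rcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\ld}[1]{{}^\vee\!{#1}}
\newcommand{\rd}[1]{{#1}^\vee}

\begin{document}
\title{Free half braidings and the double of a Hopf monad}
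\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a centralizable Hopf monad on an autonomous category $\cc$. Brugui\`eres and Virelizier proved that the center of the category of $T$-modules is the braided category of modules over a quasitriangular Hopf monad $D_T=Z_T\circ_\Omega T$, composed from $T$ and its centralizer $Z_T$ by an invertible comonoidal distributive law $\Omega$. We give a short proof, in which the double comes first and the distributive law second. One equation defines the free object of the center on an object of $\cc$, and this yields the double. The law $\Omega$ is then read off from two factorizations of the double. No axiom of a Hopf monad, of a distributive law, or of an R-matrix has to be verified.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

The Drinfeld double of a finite-dimensional Hopf algebra $H$ has two basic properties. Its modules form the center of the category of $H$-modules, and it is the product, in either order, of a copy of $H$ and a copy of $H^*$.

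Brugui\`eres and Virelizier \cite{BV2} extended this to a Hopf monad $T$ on an autonomous category $\cc$, assuming only the existence of the coends:
$$
Z_T(X)=\int^{Y\in\cc}\ld{(TY)}\ot X\ot Y .
$$
They showed that $Z_T$ is a Hopf monad, that there is an invertible comonoidal distributive law $\Omega\co TZ_T\to Z_TT$, and that $D_T=Z_T\circ_\Omega T$ is a quasitriangular Hopf monad satisfying:
$$
D_T\ti\cc\simeq\zz(T\ti\cc)
$$
as braided categories. They also showed that $\Omega$ lifts $Z_T$ to the centralizer of $T\ti\cc$, which computes the coend of that category. For $T=1_\cc$, the underlying monadicity statement is due to Day and Street \cite{DS}; see also \cite{TV}.

The proof in \cite{BV2} assembles the double from its factors. The bimonad axioms for $Z_T$ are checked from formulae. Then $Z_T$ is lifted to $T\ti\cc$, and the lift is shown to respect the product, the unit, and the comonoidal structure. Beck's theory of distributive laws is extended to bimonads and antipodes, and $\Omega$ is inverted by a computation with antipodes. The later accounts known to us \cite{BLV,HZ,Zor} also reach the double in two stages, through a Hopf monad on $T\ti\cc$.

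Here we prove the whole theorem without these steps. Let $X$ be an object of $\cc$. The free $T$-module $DX=TZ_T(X)$ comes with a universal family of morphisms $\gamma_M\co X\ot M\to M\ot DX$, indexed by $T$-modules. The equation:
$$
(M\ot\tau_N)(\gamma_M\ot N)=\gamma_{M\ot N}
$$
defines a half braiding $\tau$ on $DX$ and makes it the free object of $\zz(T\ti\cc)$ on $X$. It follows that $D$ is a quasitriangular Hopf monad whose modules form the center. The same argument, with the outer $T$ omitted, shows that $Z_T$ is a Hopf monad. Two forgetful functors give morphisms of Hopf monads $T\to D\leftarrow Z_T$. Their product $TZ_T\to D$ is the identity, and their product $Z_TT\to D$ compares two coends of one functor, so it is invertible. Its inverse is $\Omega$.

We rely on two classical theorems of Beck and on the dictionary between structures on a monad and structures on its modules \cite{Moe,BV1}. No result of \cite{BV2} is assumed. Several ideas, however, come from earlier work. The dictionary already serves in \cite{BV2} to obtain the antipodes of $Z_T$ and the R-matrix. The passage from coends over objects to coends over modules is there too, as is the remark that a factorization of an algebra gives a distributive law. Half braidings relative to a monoidal functor go back to Majid \cite{Maj} and are treated monadically in \cite{Shi,GHS}. The equation for $\tau$ adapts the definition of the product of the Day--Street monad. Lemma~\ref{lem-free} is known \cite{BV1,BLV}, and its first part is used by Flake, Laugwitz, and Posur \cite{FLP} to carry half braidings along an adjunction. Our contribution is to build the double in one step and to deduce the rest of the theorem from it.

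Section~\ref{sect-prelim} fixes notations and states the results we quote. In Section~\ref{sect-half}, we construct free half braidings. Section~\ref{sect-double} contains the main theorem and its proof. In Section~\ref{sect-pair}, we show that the argument also gives the relative version of the theorem.

\section{Preliminaries and notations}\label{sect-prelim}

\subsection{Autonomous categories}
We work with small categories and strict monoidal structures, and often write $X$ for $\id_X$. In an autonomous category, each object $X$ has a left dual $\ld X$ and a right dual $\rd X$, with morphisms:
\begin{align*}
&\lev_X\co\ld X\ot X\to\un, &&\lcoev_X\co\un\to X\ot\ld X,\\
&\rev_X\co X\ot\rd X\to\un, &&\rcoev_X\co\un\to\rd X\ot X.
\end{align*}
Canonical isomorphisms such as $\ld{(\rd X)}\simeq X$ are left implicit. By \emph{transposition} we mean the following bijections and their mirror images:
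\begin{align*}
\Hom(X\ot V,W)&\simeq\Hom(X,W\ot\ld V),\\
\Hom(\ld V\ot X,W)&\simeq\Hom(X,V\ot W).
\end{align*}

\subsection{Hopf monads}
The category of modules (Eilenberg--Moore algebras) over a monad $P$ on $\cc$ is written $P\ti\cc$. A \emph{bimonad} is a monad with a comonoidal structure $P_2(X,Y)\co P(X\ot Y)\to PX\ot PY$, $P_0\co P\un\to\un$ for which its product and unit are comonoidal. The iterate of $P_2$ with three arguments is $P_3$.

The horizontal composite of natural transformations $f\co P\to P'$ and $g\co S\to S'$ is $f*g=f_{S'}P(g)$. Vertical composites, horizontal composites, and inverses of comonoidal transformations are comonoidal.

A \emph{Hopf monad} is a bimonad on an autonomous category which has antipodes $s^l$ and $s^r$. It is \emph{quasitriangular} when it is given an R-matrix. We use these notions only through the following dictionary.

\begin{thm}[\cite{Moe,BV1}]\label{thm-dict}
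Let $P$ be a monad with unit $e$ on an autonomous category $\cc$.
\begin{enumerate}
\item Bimonad structures on $P$ correspond bijectively to monoidal structures on $P\ti\cc$ making the forgetful functor strict monoidal. The unit object is $(\un,P_0)$, and $(X,r)\ot(Y,s)=(X\ot Y,(r\ot s)P_2(X,Y))$. Thus $P_2(X,Y)$ and $P_0$ are the $P$-linear extensions of $e_X\ot e_Y$ and $\id_\un$.
\item A bimonad $P$ is a Hopf monad if and only if $P\ti\cc$ is autonomous. The duals of $(X,r)$ are then $(\ld X,s^l_XP(\ld r))$ and $(\rd X,s^r_XP(\rd r))$, with the duality morphisms of $\cc$.
\item If $P$ is a Hopf monad, its R-matrices $R$ correspond bijectively to braidings $c$ on $P\ti\cc$, with $R_{X,Y}=c_{PX,PY}(e_X\ot e_Y)$.
\item Let $P'$ be another monad on $\cc$. A functor $P'\ti\cc\to P\ti\cc$ commuting with the forgetful functors has the form $(X,r)\mapsto(X,rf_X)$ for a morphism of monads $f\co P\to P'$. If $P,P'$ are bimonads and the functor is strict monoidal, then $f$ is comonoidal.
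\end{enumerate}
\end{thm}

In Part (d), no other natural transformation induces the same functor, since $f_X$ is the composite of $P(e'_X)$ and the resulting action of $P$ on the free module $P'X$.

\subsection{Two theorems of Beck}
A coequalizer is \emph{absolute} if every functor preserves it.

\begin{thm}[{\cite[Section VI.7]{ML}}]\label{thm-monadic}
Suppose that a functor has a left adjoint and creates coequalizers of those pairs whose image has an absolute coequalizer. Then the comparison functor of the adjunction is an isomorphism of categories.
\end{thm}

Let $(T,\mu,\eta)$ and $(Z,m,u)$ be monads on $\cc$. A distributive law $\Omega\co TZ\to ZT$ makes $ZT$ a monad $Z\circ_\Omega T$, with product $(m*\mu)Z(\Omega_T)$ and unit $u*\eta$. It also lifts $Z$ to the monad $\tilde Z(X,r)=(ZX,Z(r)\Omega_X)$ on $T\ti\cc$, with product $m$ and unit $u$.

\begin{thm}[{\cite[Section 1]{Beck}}]\label{thm-factor}
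Let $D$ be a monad with product $p$, and let $t\co T\to D$ and $z\co Z\to D$ be morphisms of monads. If $\Theta=p(z*t)\co ZT\to D$ is invertible, then $\Omega=\Theta^{-1}p(t*z)$ is a distributive law and $\Theta\co Z\circ_\Omega T\to D$ is an isomorphism of monads, with $\Theta u_T=t$ and $\Theta Z(\eta)=z$.
\end{thm}

This is Beck's correspondence between distributive laws and monad structures on $ZT$ satisfying the middle unitary law, transported along $\Theta$.

\subsection{Free modules}
From now on, $(T,\mu,\eta)$ is a Hopf monad on an autonomous category $\cc$, and $\dd=T\ti\cc$. The letters $M,N,V$ stand for $T$-modules, $r_N$ is the action on $N$, and \emph{linear} means $T$-linear. Forgetful functors are omitted from formulae. The free module on $X$ is $FX=(TX,\mu_X)$.

\begin{lem}\label{lem-free}
\begin{enumerate}
\item The linear extension of $M\ot\eta_X\ot N$, namely:
$$
\phi=(r_M\ot TX\ot r_N)T_3(M,X,N)\co F(M\ot X\ot N)\to M\ot FX\ot N,
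$$
is a natural isomorphism.
\item The functor $T$ has a right adjoint, and so preserves coends.
\end{enumerate}
\end{lem}
\begin{proof}
For a module $V$, restriction along $M\ot\eta_X\ot N$ is the composite bijection:
\begin{align*}
\Hom_\dd(M\ot FX\ot N,V)&\simeq\Hom_\dd(FX,\rd M\ot V\ot\ld N)\\
&\simeq\Hom_\cc(X,\rd M\ot V\ot\ld N)\simeq\Hom_\cc(M\ot X\ot N,V).
\end{align*}
This gives Part (a). Part (b) follows from the natural bijections:
\begin{align*}
\Hom_\cc(TX,Y)&\simeq\Hom_\cc\bigl(\ld Y,\ld{(FX)}\bigr)\simeq\Hom_\dd\bigl(F(\ld Y),\ld{(FX)}\bigr)\\
&\simeq\Hom_\dd\bigl(FX,\rd{F(\ld Y)}\bigr)\simeq\Hom_\cc\bigl(X,\rd{T(\ld Y)}\bigr).\qedhere
\end{align*}
\end{proof}

\section{Centralizers and free half braidings}\label{sect-half}

\subsection{Centralizers and crossings}\label{sect-cross}
A \emph{centralizer} of an endofunctor $S$ of $\cc$ is an endofunctor $Z$ with a natural transformation $\partial_{X,Y}\co X\ot Y\to SY\ot ZX$ having the following property: each family $X\ot Y\to SY\ot W$ natural in $Y$ equals $(SY\ot g)\partial_{X,Y}$ for a unique $g\co ZX\to W$. Equivalently, the transposes $i_{X,Y}\co\ld{(SY)}\ot X\ot Y\to ZX$ exhibit $ZX$ as a coend. Until Section~\ref{sect-pair}, we assume that $T$ is \emph{centralizable}, that is, has a centralizer $(Z,\partial)$. Thus $Z$ is the functor $Z_T$ of the Introduction.

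Let $X,W$ be objects of $\cc$. A \emph{crossing} from $X$ to $W$ is a family of morphisms $\xi_N\co X\ot N\to N\ot W$ of $\cc$, natural in $N\in\dd$. Its \emph{restriction} is the natural family $\xi^\circ_Y=\xi_{FY}(X\ot\eta_Y)\co X\ot Y\to TY\ot W$. If $h\co Y\to N$ has linear extension $\bar h\co FY\to N$, naturality gives:
\begin{equation}\label{eq-restrict}
\xi_N(X\ot h)=(\bar h\ot W)\,\xi^\circ_Y .
\end{equation}
In particular $\xi_N=(r_N\ot W)\xi^\circ_N$. Conversely, any natural family $\theta_Y\co X\ot Y\to TY\ot W$ is the restriction of the crossing $(r_N\ot W)\theta_N$, because $\mu\, T(\eta)=\id$. So restriction is a bijection, and:
$$
\delta^X_N=(r_N\ot ZX)\,\partial_{X,N}
$$
is the \emph{universal crossing}: each crossing from $X$ to $W$ is $(N\ot g)\delta^X_N$ for a unique $g\co ZX\to W$. Its transpose:
$$
k^X_N=i_{X,N}(\ld{r_N}\ot X\ot N)\co\ld N\ot X\ot N\to ZX
$$
therefore exhibits $ZX$ as the coend $\int^{N\in\dd}\ld N\ot X\ot N$ in $\cc$.

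\subsection{Half braidings}
Let $\aaa$ be either $\cc$ or $\dd$. A \emph{half braiding} on an object $X$ of $\aaa$ is a crossing $\sigma$ from $X$ to $X$ whose components lie in $\aaa$ and satisfy:
$$
\sigma_{M\ot N}=(M\ot\sigma_N)(\sigma_M\ot N)\quad\text{and}\quad\sigma_\un=\id_X .
$$
The pairs $(X,\sigma)$ form a category $\hh(\aaa)$, whose morphisms are the morphisms $f$ of $\aaa$ such that $(N\ot f)\sigma_N=\sigma'_N(f\ot N)$. It is monoidal, the half braiding on $X\ot X'$ being $(\sigma_N\ot X')(X\ot\sigma'_N)$. The category $\hh(\dd)$ is the center $\zz(\dd)$, with its usual braiding $c_{(M,\sigma),(N,\sigma')}=\sigma_N$.

\begin{rem}
The category $\hh(\cc)$ is the relative center $\zz_T(\cc)$ of \cite{BV2}. Indeed, a family natural in $M,N$ is determined by its restriction in both variables. So by \eqref{eq-restrict} the two axioms amount to:
$$
(T_2(Y,Y')\ot X)\sigma^\circ_{Y\ot Y'}=(TY\ot\sigma^\circ_{Y'})(\sigma^\circ_Y\ot Y'),\qquad(T_0\ot X)\sigma^\circ_\un=\id_X,
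$$
and the half braiding of a product restricts to $(\mu_Y\ot\id)(\sigma^\circ_{TY}\ot X')(X\ot\sigma'^{\circ}_Y)$.
\end{rem}

The next lemma is classical.

\begin{lem}\label{lem-duals}
Half braidings are invertible, and $\hh(\aaa)$ is autonomous.
\end{lem}
\begin{proof}
Naturality of $\sigma$ with respect to $\rev_N$ and $\rcoev_N$ gives:
\begin{align*}
(\rev_N\ot X)(N\ot\sigma_{\rd N})(\sigma_N\ot\rd N)&=X\ot\rev_N,\\
(\rd N\ot\sigma_N)(\sigma_{\rd N}\ot N)(X\ot\rcoev_N)&=\rcoev_N\ot X.
\end{align*}
So transposing both factors $\rd N$ in $\sigma_{\rd N}$ produces a two-sided inverse of $\sigma_N$.

Duality reverses both composition and $\ot$. Hence $\sigma^l_N=\ld{(\sigma_{\rd N})}$ and $\sigma^r_N=\rd{(\sigma_{\ld N})}$ are half braidings on $\ld X$ and $\rd X$. By the previous paragraph:
$$
\sigma^l_N=(\lev_X\ot N\ot\ld X)(\ld X\ot\sigma_N^{-1}\ot\ld X)(\ld X\ot N\ot\lcoev_X).
$$
With this expression, the conditions for $\lev_X$ and $\lcoev_X$ to lie in $\hh(\aaa)$ reduce to $\sigma_N^{-1}\sigma_N=\id$ and $\sigma_N\sigma_N^{-1}=\id$. Thus $(\ld X,\sigma^l)$ is a left dual of $(X,\sigma)$. Since $(\sigma^r)^l=\sigma$, the pair $(\rd X,\sigma^r)$ is a right dual.
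\end{proof}

\subsection{Free half braidings}
Write $\aaa=P\ti\cc$, where $P$ is $1_\cc$ or $T$, and let $v$ be the unit of $P$. We regard $PZX$ as the free object of $\aaa$ on $ZX$, and set:
$$
u_X=\delta^X_\un,\qquad\gamma^X_N=(N\ot v_{ZX})\delta^X_N,\qquad e_X=v_{ZX}u_X=\gamma^X_\un .
$$

\begin{prop}\label{prop-free}
The forgetful functor $\hh(\aaa)\to\cc$ has a left adjoint of the form $X\mapsto(PZX,\tau^X)$, with unit $e$, and:
\begin{equation}\label{eq-unit}
\tau^X_N(e_X\ot N)=\gamma^X_N .
\end{equation}
The morphism $g\co(PZX,\tau^X)\to(W,\sigma)$ extending $f\co X\to W$ is the only morphism of $\aaa$ such that, for all $N$:
\begin{equation}\label{eq-ext}
(N\ot g)\gamma^X_N=\sigma_N(f\ot N).
\end{equation}
The monad of this adjunction has underlying functor $PZ$, and the comparison functor $\hh(\aaa)\to PZ\ti\cc$ is an isomorphism.
\end{prop}

\subsection{Proof of Proposition~\ref{prop-free}}\label{sect-proof-free}
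Fix $X$ and drop the superscripts. For $V\in\dd$ and $W\in\aaa$, we have:
$$
\Hom_\aaa(PZX\ot V,W)\simeq\Hom_\aaa(PZX,W\ot\ld V)\simeq\Hom_\cc(ZX,W\ot\ld V).
$$
Apply the universal property of $\delta$ and transpose $V$ back. We find that:
$$
g\mapsto[g],\qquad[g]_M=(M\ot g)(\gamma_M\ot V),
$$
is a bijection from $\Hom_\aaa(PZX\ot V,W)$ onto the families $X\ot M\ot V\to M\ot W$ of morphisms of $\cc$ natural in $M$.

Define $\tau_N\co PZX\ot N\to N\ot PZX$ in $\aaa$ by:
\begin{equation}\label{eq-tau}
[\tau_N]_M=\gamma_{M\ot N}.
\end{equation}
As the bracket is injective, $\tau$ is natural in $N$ and $\tau_\un=\id$. Moreover:
$$
[(N\ot\tau_{N'})(\tau_N\ot N')]_M=(M\ot N\ot\tau_{N'})(\gamma_{M\ot N}\ot N')=\gamma_{M\ot N\ot N'}=[\tau_{N\ot N'}]_M .
$$
So $\tau$ is a half braiding. The case $M=\un$ of \eqref{eq-tau} is \eqref{eq-unit}.

Let $(W,\sigma)$ be an object of $\hh(\aaa)$ and $f\co X\to W$ a morphism of $\cc$. By \eqref{eq-unit}, a morphism $g$ of $\hh(\aaa)$ with $ge_X=f$ must satisfy \eqref{eq-ext}. By the case $V=\un$ of the bijection, \eqref{eq-ext} has exactly one solution $g$ in $\aaa$. Taking $N=\un$ gives $ge_X=f$, and $g$ lies in $\hh(\aaa)$ because:
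\begin{align*}
[(N\ot g)\tau_N]_M&=\sigma_{M\ot N}(f\ot M\ot N)\\
&=(M\ot\sigma_N)\bigl(\sigma_M(f\ot M)\ot N\bigr)=[\sigma_N(g\ot N)]_M .
\end{align*}
This establishes the adjunction. By \eqref{eq-unit}, \eqref{eq-ext}, and the naturality of $\gamma^X$ in $X$, the left adjoint sends a morphism $f$ to $PZ(f)$.

It remains to apply Theorem~\ref{thm-monadic}. Consider a parallel pair in $\hh(\aaa)$ with target $(W,\sigma)$, having an absolute coequalizer $q\co W\to C$ in $\cc$. Since $P(q)$ and $q\ot N$ are coequalizers, the action of $P$ and the morphisms $\sigma_N$ descend uniquely to $C$. We need these to make $C$ an object of $\hh(\aaa)$, and we need a morphism $h$ from $C$ to an object of $\hh(\aaa)$ to lie in $\hh(\aaa)$ whenever $hq$ does. Each condition involved is an equality of morphisms with source $G(C)$, for some endofunctor $G$ of $\cc$. It holds after composition with $G(q)$, by the same condition on $W$, and $G(q)$ is an epimorphism. So the coequalizer is created. \qed

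\section{The centralizer and the double}\label{sect-double}

\subsection{The main theorem}
The following statement gathers the results on a Hopf monad in Theorems 5.6, 5.12, 6.1, 6.4, 6.5, and 6.9 of \cite{BV2}.

\begin{thm}[Brugui\`eres--Virelizier]\label{thm-main}
Let $T$ be a Hopf monad on an autonomous category $\cc$, admitting a centralizer $(Z,\partial)$.
\begin{enumerate}
\item The functor $Z$ is a Hopf monad, whose product $m$, unit $u$, and comonoidal structure are determined by:
\begin{gather*}
(\id\ot m_X)(TY\ot\partial_{ZX,Y'})(\partial_{X,Y}\ot Y')=(T_2(Y,Y')\ot ZX)\partial_{X,Y\ot Y'},\\
(TY\ot Z_2(X,X'))\partial_{X\ot X',Y}=(\mu_Y\ot\id)(\partial_{X,TY}\ot ZX')(X\ot\partial_{X',Y}),\\
u_X=(T_0\ot ZX)\partial_{X,\un},\qquad(TY\ot Z_0)\partial_{\un,Y}=\eta_Y .
\end{gather*}
Sending an action $a\co ZW\to W$ to the crossing $(N\ot a)\delta^W_N$ defines a strict monoidal isomorphism $Z\ti\cc\to\zz_T(\cc)$.
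\item There is an invertible comonoidal distributive law $\Omega\co TZ\to ZT$, determined by:
$$
\Omega_XT(i_{X,Y})=i_{TX,TY}\bigl(\ld{\mu_Y}\,s^l_{TY}T(\ld{\mu_Y})\ot TX\ot TY\bigr)T_3\bigl(\ld{(TY)},X,Y\bigr).
$$
\item The double $D_T=Z\circ_\Omega T$ is a quasitriangular Hopf monad, with R-matrix:
$$
R_{X,Y}=\bigl(u_{TY}\ot Z(\eta_X)\bigr)\partial_{X,Y}.
$$
There is a strict monoidal braided isomorphism $I\co D_T\ti\cc\to\zz(T\ti\cc)$, commuting with the forgetful functors to $\cc$, such that:
$$
I(W,\rho)=\bigl((W,\rho\,u_{TW}),\sigma\bigr),\qquad\sigma_N=\bigl(r_N\ot\rho Z(\eta_W)\bigr)\partial_{W,N}.
$$
\item The lift $\tilde Z$ of $Z$ along $\Omega$ is a Hopf monad on $T\ti\cc$, with comonoidal structure $Z_2,Z_0$. Together with the morphisms $\delta^M_N$, it is a centralizer of $1_{T\ti\cc}$. In particular, $(Z\un,Z(T_0)\Omega_\un)$ is the coend of $T\ti\cc$.
\end{enumerate}
\end{thm}

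The proof occupies Sections~\ref{sect-proof-a} to~\ref{sect-proof-d}.

\subsection{Proof of Theorem~\ref{thm-main}(a)}\label{sect-proof-a}
Apply Proposition~\ref{prop-free} with $P=1_\cc$. It makes $Z$ a monad with unit $u$ and identifies $Z\ti\cc$ with $\hh(\cc)$. The action $a$ attached to $(W,\sigma)$ extends $\id_W$, so \eqref{eq-ext} reads:
\begin{equation}\label{eq-action}
(N\ot a)\delta^W_N=\sigma_N .
\end{equation}
By Lemma~\ref{lem-duals} and Theorem~\ref{thm-dict}, $Z$ is a Hopf monad and the identification is strict monoidal.

The morphisms $m_X$, $Z_2(X,X')$, and $Z_0$ extend $\id_{ZX}$, $u_X\ot u_{X'}$, and $\id_\un$. Hence, by \eqref{eq-unit}, \eqref{eq-ext}, and \eqref{eq-tau}:
\begin{equation}\label{eq-struct}
\begin{gathered}
(M\ot N\ot m_X)(M\ot\delta^{ZX}_N)(\delta^X_M\ot N)=\delta^X_{M\ot N},\qquad u_X=\delta^X_\un,\\
(N\ot Z_2)\delta^{X\ot X'}_N=(\delta^X_N\ot ZX')(X\ot\delta^{X'}_N),\qquad(N\ot Z_0)\delta^\un_N=\id_N .
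\end{gathered}
\end{equation}
By \eqref{eq-restrict}, these restrict to the stated formulae. \qed

\begin{rem}
The antipodes $S^l,S^r$ of $Z$ can be read off as well. By Theorem~\ref{thm-dict}(b), $S^l_X$ is the action on the left dual of the free $Z$-module $ZX$, followed by $\ld{u_X}$, and likewise on the right. The proof of Lemma~\ref{lem-duals} and \eqref{eq-unit} then give:
$$
(N\ot S^l_X)\delta^{\ld{(ZX)}}_N=\ld{(\delta^X_{\rd N})}\quad\text{and}\quad(N\ot S^r_X)\delta^{\rd{(ZX)}}_N=\rd{(\delta^X_{\ld N})}.
$$
\end{rem}

\subsection{Proof of Theorem~\ref{thm-main}(b) and (c)}\label{sect-proof-bc}
Now apply Proposition~\ref{prop-free} with $P=T$; the symbols $\tau$ and $e$ refer to this case. We get a monad $D=TZ$, with product $p$ say. By Lemma~\ref{lem-duals} and Theorem~\ref{thm-dict}, $D$ is a quasitriangular Hopf monad, and the comparison functor $\zz(\dd)\to D\ti\cc$ is a strict monoidal braided isomorphism.

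An object $(W,\sigma)$ of $\zz(\dd)$ carries a $T$-action $r$ and the $Z$-action $a$ of \eqref{eq-action}. Its $D$-action is $\rho=rT(a)$, since this linear morphism solves \eqref{eq-ext} for $f=\id_W$. Setting $t=T(u)\co T\to D$ and $z=\eta_Z\co Z\to D$, we have:
\begin{equation}\label{eq-forget}
\rho\,t_W=r\quad\text{and}\quad\rho\,z_W=a .
\end{equation}
So $t$ and $z$ induce the forgetful functors from $\zz(\dd)$ to $\dd$ and to $\hh(\cc)$, which are strict monoidal. By Theorem~\ref{thm-dict}(d), they are comonoidal morphisms of monads. Therefore both products:
$$
p(t*z)\co TZ\to D\quad\text{and}\quad\Theta=p(z*t)\co ZT\to D
$$
are comonoidal. We compute them by applying \eqref{eq-forget} to the free object $(FZX,\tau^X)$, whose $D$-action is $p_X$.

The first product is $p\,t_D\,T(z)=\mu_ZT(\eta_Z)=\id$. For the second, \eqref{eq-action} gives:
$$
(N\ot\Theta_X)\delta^{TX}_N=(N\ot p_Xz_{DX})\delta^{DX}_N(t_X\ot N)=\tau^X_N(t_X\ot N).
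$$
The right-hand side is a linear morphism $FX\ot N\to N\ot FZX$. By \eqref{eq-unit}, its composite with $\eta_X\ot N$ is $(N\ot\eta_{ZX})\delta^X_N$. After transposition, this says that $\Theta_Xk^{TX}_N$ is linear and that its composite with $\ld N\ot\eta_X\ot N$ is $\eta_{ZX}k^X_N$. Hence:
\begin{equation}\label{eq-theta}
\Theta_X\,k^{TX}_N\,\phi=T(k^X_N),
\end{equation}
both sides being the linear extension of $\eta_{ZX}k^X_N$. By the two parts of Lemma~\ref{lem-free}, the families $k^{TX}_N\phi$ and $T(k^X_N)$ exhibit $ZTX$ and $TZX$ as coends of the same functor $(M,N)\mapsto T(\ld M\ot X\ot N)$. So $\Theta_X$ is invertible.

By Theorem~\ref{thm-factor}, $\Omega=\Theta^{-1}p(t*z)$ is a distributive law, and $\Theta\co D_T\to D$ is an isomorphism of monads. Both factors of $\Omega$ are invertible and comonoidal, hence so is $\Omega$. Equation \eqref{eq-theta} becomes:
\begin{equation}\label{eq-omega}
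\Omega_XT(k^X_N)=k^{TX}_N\,\phi .
\end{equation}
Take $N=FY$, whose left dual has action $s^l_{TY}T(\ld{\mu_Y})$, and precompose with $T(\ld{(TY)}\ot X\ot\eta_Y)$. The result is the formula of Part (b). It determines $\Omega$ because $T$ preserves coends.

As $\Theta$ is a comonoidal isomorphism of monads, $D_T$ is a quasitriangular Hopf monad with $D_T\ti\cc\simeq D\ti\cc\simeq\zz(\dd)$. Since $t_Y$ is the linear extension of $e_Y$, Equations \eqref{eq-unit} and \eqref{eq-restrict} show that the R-matrix of $D$ is:
$$
\tau^X_{FZY}(e_X\ot e_Y)=(DY\ot z_X)\delta^X_{FZY}(X\ot e_Y)=(t_Y\ot z_X)\partial_{X,Y}.
$$
Now $\Theta^{-1}t=u_T$ and $\Theta^{-1}z=Z(\eta)$. This gives the formula for $R$ and, by \eqref{eq-action} and \eqref{eq-forget}, the formula for $I$. \qed

\subsection{Proof of Theorem~\ref{thm-main}(d)}\label{sect-proof-d}
Let $\alpha=Z(r_M)\Omega_M$ be the action on $\tilde ZM$. By \eqref{eq-omega}:
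$$
\alpha\,T(k^M_N)=k^M_N(\ld N\ot r_M\ot N)\phi=k^M_N\,r_{\ld N\ot M\ot N}.
$$
So $k^M_N$ is linear, and so is $\delta^M_N$. If $g\co ZM\to V$ is such that every $gk^M_N$ is linear, then $g\alpha$ and $r_VT(g)$ agree on every $T(k^M_N)$, and so $g$ is linear. Thus a morphism $g\co\tilde ZM\to V$ is linear exactly when the crossing $(N\ot g)\delta^M_N$ is. In other words, $(\tilde Z,\delta)$ is a centralizer of $1_\dd$. Its value at $(\un,T_0)$ is the coend $\int^N\ld N\ot N$ of~$\dd$.

By this criterion and \eqref{eq-struct}, the morphisms $Z_2(M,M')$ and $Z_0$ are linear, so the bimonad structure of $Z$ is one on $\tilde Z$. By the same criterion, the $Z$-action $a$ in \eqref{eq-action} is linear exactly when $\sigma$ is. So $\tilde Z\ti\dd$ is the monoidal category $\zz(\dd)$, which is autonomous, and $\tilde Z$ is a Hopf monad. \qed

\section{The double of a pair}\label{sect-pair}

Brugui\`eres and Virelizier obtain their theorem as the case $Q=1_\dd$ of a relative statement \cite[Section 7]{BV2}. We did not need that statement, but our argument proves it too.

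\subsection{Relative centers}
Let $Q$ be a comonoidal endofunctor of $\dd$. The objects of $\zz_Q(\dd)$ are the modules $W$ with linear morphisms $\sigma_N\co W\ot N\to QN\ot W$, natural in $N$, such that:
\begin{equation}\label{eq-Q}
(Q_2(M,N)\ot W)\sigma_{M\ot N}=(QM\ot\sigma_N)(\sigma_M\ot N),\qquad(Q_0\ot W)\sigma_\un=\id_W .
\end{equation}
Its morphisms are the linear morphisms commuting with $\sigma$. We no longer assume $T$ centralizable.

\begin{thm}[Brugui\`eres--Virelizier]\label{thm-pair}
Suppose that the endofunctor $Y\mapsto QFY$ of $\cc$ has a centralizer $(Z,\partial)$.
\begin{enumerate}
\item The functor $Z$ is a monad, and there is an invertible distributive law $\Omega\co TZ\to ZT$ lifting $Z$ to a centralizer $\tilde Z$ of $Q$. The categories $(Z\circ_\Omega T)\ti\cc$ and $\zz_Q(\dd)$ are isomorphic over $\cc$.
\item If $Q$ is a bimonad (resp.\ a Hopf monad), then so are $Z$, $\tilde Z$, and $Z\circ_\Omega T$. In that case $\Omega$ is comonoidal and the isomorphism is strict monoidal.
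\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm-pair}}
Let a crossing now be a natural family $\xi_N\co X\ot N\to QN\ot W$, and define half braidings by \eqref{eq-Q}. Then \eqref{eq-restrict} holds with $Q(\bar h)$ in place of $\bar h$. So $\delta^X_N=(Q(r_N)\ot ZX)\partial_{X,N}$ is the universal crossing, and its transpose $k^X_N$ has source $\ld{(QN)}\ot X\ot N$. In Section~\ref{sect-proof-free}, put $u_X=(Q_0\ot ZX)\delta^X_\un$, $e_X=v_{ZX}u_X$, and:
$$
[g]_M=(QM\ot g)(\gamma_M\ot V),\qquad[\tau_N]_M=(Q_2(M,N)\ot PZX)\gamma_{M\ot N}.
$$
By coassociativity of $Q_2$, both sides of the first axiom for $\tau_{N\ot N'}$ have bracket $(Q_3(M,N,N')\ot PZX)\gamma_{M\ot N\ot N'}$. The two counit identities of $Q$ give the second axiom and \eqref{eq-unit}. In the proof of freeness, both brackets equal $(Q_2(M,N)\ot W)\sigma_{M\ot N}(f\ot M\ot N)$. The coequalizer argument is unchanged. So Proposition~\ref{prop-free} holds, with $QN\ot g$ on the left of \eqref{eq-ext}.

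In Sections~\ref{sect-proof-a} to~\ref{sect-proof-d}, the construction of the monads $Z$ and $D$, the invertibility of $\Theta$, and the linearity criterion depend on $\delta$ only through this proposition and its universal property. The two modules in Lemma~\ref{lem-free}(a) are arbitrary, so we may take them to be $\ld{(QN)}$ and $N$. This proves Part (a).

Suppose $Q$ is a bimonad. The restriction bijection of Section~\ref{sect-cross}, for the monad $Q$, identifies the present crossings with families $X\ot N\to N\ot W$ natural in the $Q$-module $N$. It respects linearity, and it turns \eqref{eq-Q} into the original axioms of a half braiding. We are thus back in the setting of Section~\ref{sect-half}, with indices ranging over $Q\ti\dd$. In particular $\hh(\cc)$ and $\hh(\dd)$ are monoidal, with strict monoidal forgetful functors. If $Q$ is a Hopf monad, the indices have duals and Lemma~\ref{lem-duals} applies. Part (b) now follows from Theorem~\ref{thm-dict} as in Section~\ref{sect-double}. \qed

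\end{document}
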